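\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\LARGE A short proof that minimal homogeneous submanifolds of codimension two in hyperbolic space are totally geodesic}
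\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

\begin{quote}
{\small
\noindent{\bf Abstract.}
Guimar\~aes and Van der Veken proved that minimal isometric immersions of a homogeneous manifold $M^n$, $n\ge5$, into $\Hy^{n+2}$ are totally geodesic. We give a short proof, by letting the isometry group of $M^n$ act on the space of all such immersions.

\smallskip
\noindent{\bf Mathematics Subject Classification:} 53C42, 53C40, 53C30.

\smallskip
\noindent{\bf Keywords:} Minimal submanifolds, homogeneous manifolds, hyperbolic space, isometric rigidity.
}
\end{quote}

\section{Introduction}

A connected Riemannian manifold $M^n$ is \emph{homogeneous} when any point can be moved to any other by an element of its isometry group $\Iso(M)$. Two isometric immersions of $M^n$ into a space form are \emph{congruent} when they differ by an ambient isometry. The symmetries of $M^n$ need not be visible in the ambient space: for an immersion $f$ and $g\in\Iso(M)$, the immersions $f\circ g$ and $f$ may fail to be congruent. If they are congruent for all $g$ in a transitive group, the image of $f$ is an orbit of ambient isometries and $f$ is called \emph{extrinsically homogeneous}.

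Homogeneous submanifolds of low codimension are usually studied by proving rigidity in the generic case and then determining the geometry of the exceptions. For hypersurfaces see Takahashi \cite{Tak}. In codimension two this was carried out, under a bound on the relative nullity, by Castro and Noronha \cite{CN}, using the rigidity theory of do Carmo and Dajczer \cite{dCD}.

Minimal orbits are understood in every codimension. They are totally geodesic in Euclidean space, by Di Scala \cite{DS1}, and in hyperbolic space, by Di Scala and Olmos \cite{DO}. (Complex hyperbolic spaces contain further examples, classified in \cite{CD}.) Intrinsic homogeneity is expected to be enough. The Euclidean case of the following statement was proposed in \cite{DS2}, and the hyperbolic case was added in \cite{GV}.

\begin{conj}
A minimal submanifold of Euclidean or hyperbolic space whose induced metric is locally homogeneous or Einstein is totally geodesic.
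\end{conj}

It holds for surfaces of constant curvature by Bryant \cite{Br}, and for Einstein submanifolds of codimension two by Matsuyama \cite{Ma}. Our subject is the following case, which is due to Guimar\~aes and Van der Veken. Here $\Hy^N$ is the hyperbolic space of curvature $-1$.

\begin{maintheorem}[\cite{GV}]
If $M^n$ is homogeneous and $n\ge5$, then every minimal isometric immersion $f:M^n\to\Hy^{n+2}$ is totally geodesic.
\end{maintheorem}

In \cite{GV} the rigid case is settled by \cite{DO}, and most of the work goes into the nonrigid case. There the authors combine the structure theory of \cite{CN} with the classification of homogeneous hypersurfaces, find normal forms for both shape operators, and compute an integrability condition that fails.

The proof below does not determine the geometry of the nonrigid case. We show that, in a counterexample, the congruence classes of minimal isometric immersions of $M^n$ would form a compact subset of a circle. The identity component of $\Iso(M)$ acts on this set, and so it has an orbit that is a point or a circle. One maximum principle argument excludes both. Apart from textbook facts, we use only the description of connected groups of hyperbolic isometries in \cite{DO}, which also underlies the proof in \cite{GV}.

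Several ingredients have earlier sources. Proposition~\ref{prop:null} is a special case of \cite[Proposition~3.1]{GV}; we prove it with Killing fields in place of the splitting tensor. Lemma~\ref{lem:alg} is a pointwise form of the alternative in \cite[Theorem~1]{CN}, and its proof follows Moore's method of flat bilinear forms \cite{Mo,dCD}. Letting intrinsic isometries act on a circle of immersions is a familiar device for the associate family of a surface of constant mean curvature; see for instance \cite{ST}.

Section~\ref{sec:pre} fixes notation and extends the theorem on minimal orbits to certain cocompact groups. The Main Theorem is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

We view $\Hy^N$ as the upper sheet of the hyperboloid $\langle p,p\rangle=-1$ in Minkowski space $\R^{N,1}$. An isometric immersion $f:M^n\to\Hy^N$ of a connected manifold is minimal exactly when
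\begin{equation}\label{eq:lap}
\Delta f=nf,
\end{equation}
where $\Delta=\tr\nabla^2$ is the Laplacian of $M$. We write $\alpha$ for the second fundamental form and $A_\xi$ for the shape operator of a normal vector $\xi$, and we identify symmetric operators with bilinear forms. For minimal $f$ and an orthonormal normal basis $\{\xi_i\}$, the Gauss equation gives
\begin{equation}\label{eq:Q}
Q:=\sum_i A_{\xi_i}^2=-\Ric-(n-1)I .
\end{equation}
Thus $Q$ is intrinsic, and so is the \emph{relative nullity} $\cD=\bigcap_i\ker A_{\xi_i}=\ker Q$. The tensor
\[
\Phi_f(X,Y,Z,T)=\langle\alpha(X,Y),\alpha(Z,T)\rangle
\]
determines $\alpha$ at each point up to an isometry of the normal space. It depends only on the congruence class of $f$, and $\Phi_{f\circ g}=g^*\Phi_f$ for $g\in\Iso(M)$.

In codimension two, let $\{\xi,\eta\}$ be a local orthonormal normal frame, and put $A=A_\xi$, $B=A_\eta$ and $\omega=\langle\nabla^\perp\xi,\eta\rangle$. Then $\Phi_f=A\otimes A+B\otimes B$, and the Codazzi equations are
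\begin{equation}\label{eq:cod}
d^\nabla\! A=\omega\wedge B,\qquad d^\nabla\! B=-\omega\wedge A,
\end{equation}
where $d^\nabla\! S(X,Y)=(\nabla_XS)Y-(\nabla_YS)X$ and $(\sigma\wedge S)(X,Y)=\sigma(X)SY-\sigma(Y)SX$. If $\sigma\wedge S=0$, then $\sigma=0$ or $S$ vanishes on the hyperplane $\ker\sigma$. A nonzero traceless symmetric operator has rank at least two, so
\begin{equation}\label{eq:inj}
\sigma\mapsto\sigma\wedge S\ \text{ is injective whenever $S\neq0$ is symmetric and traceless.}
\end{equation}
We refer to \cite{DT} for these equations and for the fundamental theorem of submanifolds. The result we need on groups is the following.

\begin{theorem}[Theorem 1.3 in \cite{DO}]\label{thm:DO}
Let $L$ be a connected Lie subgroup of $\Iso(\Hy^N)$, not necessarily closed. Then either $L$ has a totally geodesic orbit (possibly a point or all of $\Hy^N$), or the orbits of $L$ lie in horospheres with a common centre at infinity.
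\end{theorem}

The next proposition extends \cite[Corollary~1.4]{DO}, which is the case of a transitive group. We write $H^0$ for the identity component of a Lie group $H$.

\begin{proposition}\label{prop:group}
Let $f:M^n\to\Hy^N$ be a minimal isometric immersion, and let $H\subset\Iso(M)$ be a closed subgroup that acts cocompactly on $M$ and has $H/H^0$ cyclic. If $f\circ g$ is congruent to $f$ for all $g\in H$, then $f$ is totally geodesic.
\end{proposition}

\begin{proof}
After decreasing $N$, we may assume that $f(M)$ spans $\R^{N,1}$. Then $f\circ g=\rho(g)\circ f$ defines a continuous homomorphism $\rho:H\to O(N,1)$. Let $\fh$ be the Lie algebra of $\rho(H^0)$. We first find a connected Lie subgroup $L\subset\Iso(\Hy^N)$, a subgroup $H_1\subset H$ acting cocompactly on $M$, and a point $x\in M$ such that
\[
\rho(H_1)\subset L\qquad\text{and}\qquad \dim L\cdot f(x)\le n .
\]

If $H^0$ is transitive, take $H_1=H^0$ and $L=\rho(H^0)$. Otherwise some orbit $H^0\cdot x$ has dimension at most $n-1$. Let $a\in H$ generate $H/H^0$. The Zariski closure of $\langle\rho(a)\rangle$ in $O(N,1)$ is abelian and normalizes $\fh$. Like every real algebraic group, it has finitely many components. Hence $\rho(a^k)=\exp\zeta$ for some $k\ge1$ and some $\zeta$ with $[\zeta,\fh]\subset\fh$. Take for $L$ the connected group with Lie algebra $\fh+\R\zeta$, and for $H_1$ the finite index subgroup $\langle a^k\rangle H^0$ of $H$.

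Every $L$-invariant continuous function on $\Hy^N$ pulls back to an $H_1$-invariant function on $M$, which attains its maximum. If the orbits of $L$ lay in concentric horospheres, this would apply to $u=-\langle f,v\rangle>0$ for a future-pointing null vector $v$. That is impossible, since $\Delta u=nu>0$ by \eqref{eq:lap}. So by Theorem~\ref{thm:DO}, $L$ has an orbit $\Sigma=\Hy^N\cap W$, where $W$ is a linear subspace. The complement $W^\perp$ is spacelike and $L$-invariant. If $w$ is the component of $f$ in $W^\perp$, then $|w|^2$ attains its maximum, and
\[
\Delta|w|^2=2n|w|^2+2|dw|^2
\]
forces $w=0$. Thus $f(M)$ lies in the totally geodesic submanifold $\Sigma=L\cdot f(x)$, whose dimension is at most $n$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

From now on $M^n$ is homogeneous. We fix a point $o\in M$ and put $G=\Iso(M)^0$, which acts transitively. By \eqref{eq:Q}, the eigenvalues of $Q$ are constant and $\cD$ is a $G$-invariant distribution. We distinguish the cases $\cD\ne0$ and $\cD=0$.

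\subsection{The relative nullity is nonzero}
Here the dimension and the codimension play no role.

\begin{proposition}\label{prop:null}
A minimal isometric immersion $f:M^n\to\Hy^N$ with $\cD\neq0$ is totally geodesic.
\end{proposition}

\begin{proof}
Since $\cD$ has constant rank, it is autoparallel by the Codazzi equation. As $M$ is complete, there is a unit speed geodesic $\gamma:\R\to M$ tangent to $\cD$, and $\cD^\perp$ is parallel along $\gamma$. Let $Y$ be a Killing field, and let $Z$ be the $\cD^\perp$-component of the Jacobi field $Y\circ\gamma$. The Gauss equation gives $R(X,\gamma')\gamma'=-X$ for $X\perp\gamma'$, so $Z''=Z$.

Let $\Pi(x)$ be the orthogonal projection of $\R^{N,1}$ onto the normal space of $f$ at $x$. By the Gauss and Weingarten formulas, $d\Pi(X)$ annihilates $f$, sends $f_*T$ to $-\alpha(X,T)$, and sends a normal vector $\xi$ to $-f_*A_\xi X$. Hence $d\Pi$ vanishes on $\cD$, and $\tr(d\Pi(X)^2)=2Q(X,X)$. The flow $\phi_s$ of $Y$ preserves $\cD$, so $\Pi(\phi_s(\gamma(t)))$ does not depend on $t$. Differentiating at $s=0$, we find that $d\Pi(Y)$ is constant along $\gamma$, and therefore so is $Q(Y,Y)=Q(Z,Z)$.

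On $\cD^\perp$ the eigenvalues of $Q$ are positive constants. So $Z$ is bounded on $\R$, and $Z''=Z$ gives $Z=0$. Killing fields span every tangent space, hence $\cD=TM$.
\end{proof}

\subsection{The relative nullity is zero}
Let $\cF$ be the set of all minimal isometric immersions $M^n\to\Hy^{n+2}$. In this subsection we assume that $n\ge5$, $\cF\neq\emptyset$ and $\cD=0$. Recall that the last condition is intrinsic, so it holds for every member of $\cF$.

Call an orthonormal basis $\{\xi,\eta\}$ of a normal space \emph{adapted} if $B=A_\eta$ has rank two. An adapted basis, if there is one, is unique up to signs. Indeed, if two independent normal vectors had shape operators of rank two, their kernels would meet in a nonzero subspace of $\cD$, because $n>4$. For such a basis let $J$ be a rotation by $\pi/2$ of the plane $\Ima B$, and set
\[
B_\theta=\cos\theta\,B+\sin\theta\,JB .
\]
These are exactly the traceless symmetric operators whose square is $B^2$.

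\begin{lemma}\label{lem:alg}
Let $f,\tilde f\in\cF$ and suppose that $\Phi_f(x)\ne\Phi_{\tilde f}(x)$. Then $f$ and $\tilde f$ have adapted bases at $x$, with shape operators $(A,B)$ and $(A,B_\theta)$ respectively, for some $\theta$.
\end{lemma}

\begin{proof}
Give the sum of the two normal spaces at $x$ the inner product $\lla\cdot,\cdot\rra$ of signature $(2,2)$ that is the difference of their metrics. Put $\beta=(\alpha,\tilde\alpha)$ and $\beta_X=\beta(X,\cdot)$. By the Gauss equation, the nonzero tensor
\[
F=\Phi_f(x)-\Phi_{\tilde f}(x)=\lla\beta(\cdot,\cdot),\beta(\cdot,\cdot)\rra
\]
is symmetric in all four arguments. So for generic $X\in T_xM$ we have $F(X,X,X,X)\ne0$, and $\beta_X$ has the largest possible rank among the maps $\beta_Y$. Fix such an $X$ and put $E=\Ima\beta_X$ and $K=\ker\beta_X$. Then $K\neq0$, since $n>4$.

Let $Z\in K$ and $Y\in T_xM$. For $t\neq0$ the vector $\beta(Y,Z)=t^{-1}\beta_{X+tY}(Z)$ lies in $\Ima\beta_{X+tY}$. By maximality of the rank, this subspace tends to $E$ as $t\to0$. Moreover $F(Y,Z,X,\cdot)=F(X,Z,Y,\cdot)=0$. Hence
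\[
\beta(Y,Z)\in U:=E\cap E^\perp .
\]
The subspace $U$ is totally isotropic, and it is nonzero because $\cD=0$. If it were a plane, then $E\subset U^\perp=U$, although $\beta(X,X)$ is not null. So $U=\R u$ is a null line. As $E\subset u^\perp$, we get $\dim K\ge n-3\ge2$.

For $Z\in K$ write $\beta(\cdot,Z)=\ell_Z\,u$. The linear map $Z\mapsto\ell_Z$ is injective, again because $\cD=0$. With $\psi=\lla\beta,u\rra$, the symmetry of $F$ gives $\ell_Z\wedge\psi(\cdot,T)=0$ for all $Z\in K$ and all $T$. Since $\dim K\ge2$, it follows that $\psi=0$. Scale $u=(\xi,\tilde\xi)$ so that $|\xi|=|\tilde\xi|=1$. Then $\psi=0$ says that $\xi$ and $\tilde\xi$ have the same shape operator $A$.

Complete $\xi$ and $\tilde\xi$ to orthonormal bases, and let $B$ and $\tilde B$ be the remaining shape operators. We have $\tilde B\ne\pm B$ because $F\ne0$, and $\tilde B^2=B^2$ by \eqref{eq:Q}. Choose $Y$ with $\tilde BY\neq\pm BY$. The vectors $BY$ and $\tilde BY$ have equal length, so they are independent. The Gauss equation gives $BY\wedge BT=\tilde BY\wedge\tilde BT$ for all $T$, and so $\tilde BY\wedge BY\wedge BT=0$. Thus $\rank B\le2$. Being nonzero and traceless, $B$ has rank two, and then $\tilde B=B_\theta$ for some $\theta$.
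\end{proof}

\begin{proposition}\label{prop:circle}
The set $\cC=\{\Phi_f(o):f\in\cF\}$ is contained in a circle. Two immersions $f,\tilde f\in\cF$ with $\Phi_f(o)=\Phi_{\tilde f}(o)$ are congruent.
\end{proposition}

\begin{proof}
If $\cC$ is not a point, Lemma~\ref{lem:alg} and the uniqueness of adapted bases show that it lies in the circle $\{A\otimes A+B_\theta\otimes B_\theta:\theta\in\R/\pi\mathbb Z\}$, where $(A,B)$ belongs to one fixed member of $\cF$.

Now let $\Phi_f(o)=\Phi_{\tilde f}(o)$. We claim that near $o$ the two immersions have smooth orthonormal normal frames with the same shape operators $(A,B)$. Granting this, \eqref{eq:cod} gives $(\tilde\omega-\omega)\wedge A=(\tilde\omega-\omega)\wedge B=0$, and so $\tilde\omega=\omega$ by \eqref{eq:inj}. By the fundamental theorem of submanifolds, $f$ and $\tilde f$ are congruent near $o$. Homogeneous metrics are real analytic, hence so are the solutions of \eqref{eq:lap}, and the congruence holds on all of $M$. It remains to prove the claim.

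Suppose first that $\cC$ is a point. Since $\cF$ is stable under composition with $G$, the tensors $\Phi_f$ and $\Phi_{\tilde f}$ are equal and $G$-invariant. The spans of $\alpha$ and $\tilde\alpha$ therefore have constant dimension, and $\alpha(X,Y)\mapsto\tilde\alpha(X,Y)$ is a smooth bundle isometry between them. This gives the frames.

Suppose next that $\cC$ is not a point. By homogeneity and Lemma~\ref{lem:alg}, every member of $\cF$ has an adapted basis at every point, and $A\otimes A$ is the same for all members. So $A\otimes A$ is $G$-invariant, and hence smooth. It is nonzero because $\cD=0$. Consequently $A$, and then $B$, which satisfies $B\otimes B=\Phi_f-A\otimes A\neq0$, can be chosen smoothly near $o$. As $A$ and $B$ are independent, the adapted frame is smooth too. The same applies to $\tilde f$. So the shape operators are $(A,B)$ and $(A,B_\theta)$, for a smooth function $\theta$ that we may take with $\theta(o)=0$.

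On a small closed ball about $o$, write $O(\theta)$ for any tensor bounded by a constant times $|\theta|$. The first equation in \eqref{eq:cod} gives
\[
(\tilde\omega-\omega)\wedge B=\tilde\omega\wedge(B-B_\theta)=O(\theta),
\]
so $\tilde\omega-\omega=O(\theta)$ by \eqref{eq:inj}. The second equation then gives $d^\nabla(B_\theta-B)=O(\theta)$. On the other hand,
\[
d^\nabla(B_\theta-B)=d\theta\wedge JB_\theta+(\cos\theta-1)\,d^\nabla\! B+\sin\theta\,d^\nabla(JB)=d\theta\wedge JB_\theta+O(\theta).
\]
Using \eqref{eq:inj} once more, we obtain $d\theta=O(\theta)$. Gronwall's inequality along the geodesics from $o$ yields $\theta\equiv0$, which proves the claim.
\end{proof}

\subsection{Proof of the Main Theorem}
Suppose that some member of $\cF$ is not totally geodesic. Then $\cD=0$ by Proposition~\ref{prop:null}. By Proposition~\ref{prop:circle}, the congruence classes in $\cF$ correspond bijectively to the points of the subset $\cC$ of a circle. So $G$ acts on $\cC$ by
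\[
\Phi_f(o)\cdot g=\Phi_{f\circ g}(o).
\]

Take any sequence in $\cF$, and compose its terms with ambient isometries so that all of them send $o$ to the same point. The terms are $1$-Lipschitz as maps into $\Hy^{n+2}$, so they are locally uniformly bounded solutions of \eqref{eq:lap}. By interior elliptic estimates, a subsequence converges smoothly on compact sets, and the limit belongs to $\cF$. It follows that $\cC$ is compact and that the action is continuous.

This action has a compact orbit. That is clear if there is a fixed point. If there is none, every orbit is a connected subset of the circle with more than one point. It then contains an open arc, and so, being an orbit, it is open in $\cC$. Since the orbits partition $\cC$, all of them are also closed.

Let $f\in\cF$ represent a point of a compact orbit, and let $H\subset G$ be the stabilizer of that point. Then $H$ is closed, and $f\circ g$ is congruent to $f$ for all $g\in H$. The orbit is homeomorphic to the connected manifold $H\backslash G$, which is therefore a point or a circle. Hence $H$ acts cocompactly on $M$, and $H/H^0$, a quotient of $\pi_1(H\backslash G)$, is cyclic. By Proposition~\ref{prop:group}, $f$ is totally geodesic. This contradicts $\cD=0$. \hfill$\blacksquare$

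\end{document}
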